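\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newcommand{\E}[1]{\mathcal{E}^{#1}}
\newcommand{\Oo}[1]{\mathcal{O}^{#1}}
\newcommand{\dbarb}{\overline{\partial}_b}
\newcommand{\boxb}{\square_b}
\newcommand{\hvt}{\hat{\vartheta}_b}
\newcommand{\hM}{\hat{M}}
\newcommand{\hthe}{\hat{\theta}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\hZ}{\hat{Z}}
\newcommand{\hnabla}{\hat{\nabla}}
\newcommand{\tb}{\tilde{\beta}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\psibar}{\overline{\psi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Kohn Laplacian on blow-ups]{Solution of the Kohn Laplacian on blow-ups of
3-dimensional CR manifolds by an energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

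\begin{abstract}
We give a short proof of the theorem of Hsiao and Yung that solves $\boxb$, with prescribed decay, on the blow-up of a closed embeddable strongly pseudoconvex CR manifold of dimension 3. This theorem is an ingredient of the CR positive mass theorem of Cheng, Malchiodi and Yang. The solution comes from the Riesz representation theorem, and its decay from an energy estimate whose weight is a fractional power of a CR peak function. The proof uses no kernel estimates and no non-isotropic pseudodifferential calculus. It also shows that the asymptotic expansions assumed of the conformal factor and of the approximate solution are unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\setlength{\parskip}{0.5em}

\section{Introduction}

The positive mass theorem of Cheng, Malchiodi and Yang \cite{CMY} concerns the non-compact manifold $M=\hM\setminus\{p\}$ obtained from a closed pseudohermitian 3-manifold $(\hM,\hthe)$ by rescaling $\hthe$ with the square of a Green's function $G$. Their integral formula for the mass involves a function $\tb$ which is almost annihilated by the Kohn Laplacian $\boxb$ of $M$. To determine the sign of the mass, one must correct $\tb$ to an exact solution, by a term which decays fast enough at $p$. A recent account is given in \cite{Cheng}.

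Hsiao and Yung have given two constructions of this correction, one in weighted $L^2$ spaces \cite{HY15} and a simpler one in $L^p$ spaces \cite{HY19}; a model case was treated in \cite{HY13}. We know of no other proof. In both papers one conjugates $\boxb$ by a CR function $\psi$ vanishing at $p$. The result is a Kohn Laplacian on $\hM$ with a density that is singular at $p$, and this is treated as a perturbation of a smooth Kohn Laplacian. The perturbation argument needs the kernels of the Szeg\H{o} projection and of the relative solution operator, which are constructed in \cite{HY19} within a non-isotropic pseudodifferential calculus similar to that of \cite{BG}. One must then invert the perturbation in spaces of functions with prescribed behavior at $p$. Finally, one checks from the expansions of $G$ and $\tb$ that the right hand side is orthogonal to the CR functions.

We keep the conjugation by $\psi$ and replace all the later steps. Since $\re\psi\ge0$, holomorphic functions of $\psi$ supply many multipliers that commute with $\dbarb$, and we use two families of them. The multipliers $\psi/(\psi+\varepsilon)$ act as cut-off functions at $p$, and show that the orthogonality condition holds automatically. A weak solution then exists by the Riesz representation theorem. The multipliers $(\psi+r^2)^{-\sigma}$, with $0<\sigma<1$, take values in a sector of half-angle less than $\pi/2$. They can therefore be inserted into the energy identity without destroying its positivity and without creating error terms. This gives the required decay in the $L^2$ sense, and rescaling converts it to pointwise decay. The singular density is never compared with a smooth one.

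Apart from textbook material, we quote only Kohn's closed range theorem and the Folland--Stein Sobolev inequality, both of which are also used in \cite{HY19}. No result of \cite{HY13,HY15,HY19} is assumed. On the other hand, we do not recover the further information on the Szeg\H{o} projection and the relative solution operator that those papers contain.

Several ideas below are borrowed. The use of $\psi$ is due to Hsiao and Yung, and our construction of it is a form of the classical construction of peak functions, as is theirs. The regularization $\psi+\varepsilon$ also appears in \cite{HY19}, where it is applied to the leading term of an expansion. Lemma~\ref{lem:local} is Kohn's microlocal estimate \cite{Koh85}; we include a proof because we need uniform constants. Combining that estimate with dilations follows Christ \cite{Christ}. Obtaining weighted inequalities from a holomorphic function with values in a sector goes back at least to Helson and Szeg\H{o} \cite{HS}, and a related twisting of $L^2$ estimates was used for the Bergman projection by Berndtsson and Charpentier \cite{BC}.

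Section~\ref{sect:def} fixes notation, and Section~\ref{sect:result} states the theorem. Sections~\ref{sect:sub} and~\ref{sect:peak} prove three lemmas of a classical nature. In Section~\ref{sect:red} we reduce the theorem to a single proposition, which is proved in Section~\ref{sect:sol}.

\section{Notation and standard facts} \label{sect:def}

Throughout, $\hM$ is a closed strongly pseudoconvex CR manifold of dimension 3 which is CR embeddable in some $\mathbb{C}^K$, and $\hthe$ is a pseudohermitian structure on it. We fix $p\in\hM$ and put $M=\hM\setminus\{p\}$. Inner products $(\cdot,\cdot)$ and norms $\|\cdot\|_{L^q}$ on $\hM$ are taken with respect to the Levi metric of $\hthe$ and the volume form $\hthe\wedge d\hthe$. We write $\hnabla_b$ for the subelliptic gradient and $\hvt$ for the formal adjoint of $\dbarb$.

We shall treat $\dbarb$ and $\hvt$ together. The letter $D$ denotes either of them, and $D^*$ denotes the other; a \emph{section} is a function or a $(0,1)$ form, as appropriate. The domain $\Dom D$ consists of the $v\in L^2$ for which the distribution $Dv$ on $\hM$ is in $L^2$. By Friedrichs' lemma, smooth sections are dense in $\Dom D$ for the graph norm, so $D^*$ is the Hilbert space adjoint of $D$. We use the following two results.
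\begin{enumerate}[(A)]
\item (Kohn \cite{Koh86}.) Since $\hM$ is embeddable, $\dbarb$ has closed range in $L^2$. Hence so does $\hvt$.
\item (Folland--Stein \cite{FS}; see also \cite[Section 5]{JL}.) For all $g\in C^\infty(\hM)$, we have $\|g\|_{L^4}\lesssim\|\hnabla_bg\|_{L^2}+\|g\|_{L^2}$.
\end{enumerate}

Let $(z,t)\in\mathbb{C}\times\mathbb{R}$ be CR normal coordinates centered at $p$. Let $\hrho=(|z|^4+t^2)^{1/4}$ near $p$, extended to a positive smooth function on $M$, and let $B_r=\{\hrho<r\}$. The volume of $B_r$ is $\lesssim r^4$. All we need to know about the coordinates is that near $p$ there is a unit section of $T^{1,0}\hM$ of the form
\begin{equation}\label{eq:Z}
\hZ=Z_0+\Oo{1}\partial_z+\Oo{1}\partial_{\zbar}+\Oo{2}\partial_t,\qquad Z_0=\tfrac1{\sqrt2}(\partial_z+i\zbar\partial_t),
\end{equation}
where $\Oo{k}$ stands for a smooth function which is $O(\hrho^k)$. Near $p$ we identify $(0,1)$ forms with functions by means of this frame.

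For $k\in\mathbb{R}$, let $\E{k}$ be the space of smooth sections $g$ on $M$ with $|\hnabla_b^jg|\lesssim_j\hrho^{k-j}$ for all $j\ge0$. This can be restated using the dilations $\lambda_r(z,t)=(rz,r^2t)$ and the annulus
\[
\Omega_0=\{(z,t)\colon \tfrac12<(|z|^4+t^2)^{1/4}<2\}.
\]
By \eqref{eq:Z}, the vector fields $r\lambda_r^*\hZ$ converge to $Z_0$ in $C^\infty(\overline{\Omega_0})$ as $r\to0$, and $Z_0,\overline{Z}_0,[Z_0,\overline{Z}_0]$ form a frame. Thus a smooth section $g$ on $M$ is in $\E{k}$ if and only if
\begin{equation}\label{eq:scale}
\|r^{-k}g\circ\lambda_r\|_{C^j(\overline{\Omega_0})}\lesssim_j1\quad\text{for all $j\ge0$ and all small $r>0$}.
\end{equation}
For the ``if'' part, it is enough to have these bounds on a fixed neighborhood of $\{|z|^4+t^2=1\}$. We have $\E{k}\E{l}\subset\E{k+l}$, and $\Oo{k}\subset\E{k}$ by Taylor's formula. By the chain rule, if $g\in\E{k}$, $|g|\simeq\hrho^k$ and $\re g>0$, then $g^s\in\E{ks}$ for every real $s$. Powers always refer to the principal branch.

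\section{Statement of the theorem} \label{sect:result}

Let $G$ be a positive smooth function on $M$, and let $\theta=G^2\hthe$. The Kohn Laplacian of $(M,\theta)$ is $\boxb=\vartheta_b\dbarb$, where $\vartheta_b$ is the formal adjoint of $\dbarb$ with respect to $\theta$. Passing from $\hthe$ to $\theta$ multiplies the volume form by $G^4$ and the pointwise inner product of $(0,1)$ forms by $G^{-2}$. Hence
\begin{equation}\label{eq:box}
\boxb u=G^{-4}\,\hvt(G^2\,\dbarb u),\qquad u\in C^\infty(M).
\end{equation}

\begin{thm}\label{thm:main}
Suppose that $G\in\E{-2}$ and $G\simeq\hrho^{-2}$. Let $0<\delta<1$, and let $\tb$ be a function, belonging to $\E{k}$ for some $k\in\mathbb{R}$, such that
\[
f:=\boxb\tb\in\E{3+\delta}.
\]
Then $\boxb u=f$ has a solution $u\in\E{1+\delta}$.
\end{thm}

The main theorem of \cite[Section 5]{HY19} is the special case in which
\[
G-\frac1{2\pi\hrho^2}-A\in\E{1}\qquad\text{and}\qquad\tb-\beta_0\in\E{1},
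\]
where $A$ is a constant and $\beta_0\in\E{-1}$ is an explicit function. In the application to the mass, $\tb-u$ is the required element of the kernel of $\boxb$.

\section{Two subelliptic estimates} \label{sect:sub}

We begin with a local estimate on an open set $\Omega\subset\mathbb{R}^3$. Call a scalar first order operator $L$ with smooth coefficients \emph{nondegenerate} if its principal part is a complex vector field $W$ with $W,\overline W,[W,\overline W]$ everywhere linearly independent. Its formal adjoint with respect to Lebesgue measure is denoted by $L^*$. By strong pseudoconvexity, in a chart of $\hM$ with a unit frame we have $D=L$ and $D^*=L^*+b$, with $L$ nondegenerate and $b$ smooth. In this section, $\|\cdot\|$ is the $L^2$ norm and $\|\cdot\|_s$ is the norm of the usual Sobolev space $H^s$. For $w\in C_c^\infty(\Omega)$ we have
\begin{equation}\label{eq:comm}
\|Lw\|^2-\|L^*w\|^2=([L^*,L]w,w).
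\end{equation}

\begin{lem}\label{lem:local}
Let $L$ be nondegenerate on $\Omega$, let $b\in C^\infty(\Omega)$, and let $k\ge0$ be an integer. Suppose that $v,\eta\in L^2(\Omega)$ and $F\in H^k(\Omega)$ satisfy
\[
Lv=\eta,\qquad (L^*+b)\eta=F.
\]
Then for every $\zeta\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:local}
\|\zeta\eta\|_{k+1/2}\le C\big(\|F\|_{H^k(\Omega)}+\|\eta\|+\|v\|\big).
\end{equation}
One constant $C$ serves for all $L$ in a $C^\infty$-compact family of nondegenerate operators and all $b$ in a bounded subset of $C^\infty(\Omega)$.
\end{lem}

\begin{proof}
We use classical pseudodifferential operators \cite[Section 18.1]{Hor}, always with kernels compactly supported in $\Omega\times\Omega$. Let $\ell$ be the principal symbol of $L$, and let $\kappa$ be the real principal symbol of the first order operator $[L^*,L]$. By nondegeneracy, $\ell$ and $\kappa$ have no common zero in $T^*\Omega\setminus0$. So $T^*\Omega\setminus 0$ is covered by open cones $\Gamma$, on each of which one of the following holds:
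\[
\text{(i) }\ell\ne0,\qquad\text{(ii) }\kappa<0,\qquad\text{(iii) }\kappa>0.
\]
Fix such a cone. Let $\mathcal{N}$ be the sum of the three norms on the right of \eqref{eq:local}. Say that $g$ is \emph{controlled in $H^s$} if $\|Ag\|\lesssim_A\mathcal{N}$ for every operator $A$ of order $s$ with microsupport in $\Gamma$. Then $v$ and $\eta$ are controlled in $H^0$. By a microlocal partition of unity, it suffices to show that $\eta$ is controlled in $H^{k+1/2}$.

Let $A$ be such an operator, of order $s$. We replace it by $J_\varepsilon A$, where $J_\varepsilon$ is a Friedrichs mollifier, so that $Av,A\eta\in C_c^\infty(\Omega)$. The operators $J_\varepsilon A$ form a bounded family of order $s$ with microsupport in a fixed closed subcone of $\Gamma$, so the estimates below are uniform in $\varepsilon$, and we let $\varepsilon\to0$ at the end of each step. Ellipticity in case (i), and \eqref{eq:comm} with G\aa rding's inequality in the other cases, give
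\begin{align}
\|A\eta\|_{1/2}&\lesssim\|L^*A\eta\|+\|A\eta\|+\|\eta\|&&\text{in cases (i) and (ii)},\label{eq:minus}\\
\|Av\|_{1/2}&\lesssim\|LAv\|+\|Av\|+\|v\|&&\text{in case (iii)}.\label{eq:plus}
\end{align}
Moreover,
\begin{equation}\label{eq:commuted}
LAv=A\eta+[L,A]v,\qquad L^*A\eta=AF+([L^*,A]-Ab)\eta,
\end{equation}
where $[L,A]$ and $[L^*,A]-Ab$ again have order $s$ and microsupport in $\Gamma$.

In cases (i) and (ii), suppose that $s\le k$ and that $\eta$ is controlled in $H^s$. By \eqref{eq:minus} and \eqref{eq:commuted}, $\eta$ is controlled in $H^{s+1/2}$. Taking $s=0,\frac12,\dots,k$ in turn settles these cases.

In case (iii), suppose that $s\le k+\frac12$, that $\eta$ is controlled in $H^{s-1/2}$, and that $v$ is controlled in $H^s$. By \eqref{eq:commuted} and \eqref{eq:plus},
\[
\|L^*A\eta\|_{-1/2}+\|[L,A]v\|\lesssim\mathcal{N},\qquad\|Av\|_{1/2}\lesssim\|A\eta\|+\mathcal{N}.
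\]
Therefore
\[
\|A\eta\|^2=(L^*A\eta,Av)-(A\eta,[L,A]v)\lesssim\mathcal{N}\,(\|A\eta\|+\mathcal{N}).
\]
It follows that $\eta$ is controlled in $H^s$ and $v$ in $H^{s+1/2}$. Taking $s=0,\frac12,\dots,k+\frac12$ in turn completes the proof of \eqref{eq:local}.

The argument involves finitely many closed cones over a compact subset of $\Omega$. Its constants depend only on finitely many derivatives of $b$ and of the coefficients of $L$, and on lower bounds for $|\ell|/|\xi|$ or $|\kappa|/|\xi|$ on those cones. These lower bounds persist under small perturbations of $L$, which gives the last assertion.
\end{proof}

Together with (A) and (B), this yields a global estimate.

\begin{lem}\label{lem:global}
Every $\eta\in\Ran D$ can be written as $\eta=Dv$, with $\|v\|_{L^4}\lesssim\|\eta\|_{L^2}$. If $\eta$ is smooth on $\hM$, then $v$ can be taken smooth on $\hM$.
\end{lem}

\begin{proof}
Take the solution $v$ orthogonal to $\ker D$. By (A), we can write $v=D^*w$ with $\|w\|\lesssim\|v\|\lesssim\|\eta\|$. Apply Lemma~\ref{lem:local} in finitely many charts to the system $D^*w=v$, $Dv=\eta$. This gives the smoothness assertion, as well as $\|v\|_{1/2}\lesssim\|\eta\|$.

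Now write $D=L$ in a chart, and let $g$ be smooth and supported in a fixed compact subset of it. Since $[L^*,L]$ maps $H^{1/2}$ to $H^{-1/2}$, \eqref{eq:comm} gives $\|L^*g\|\lesssim\|Lg\|+\|g\|_{1/2}$. The principal parts of $L$ and $L^*$ span $T^{1,0}\hM\oplus T^{0,1}\hM$, so (B) implies
\[
\|g\|_{L^4}\lesssim\|Lg\|+\|g\|_{1/2}.
\]
By Friedrichs' lemma this extends to $g=\zeta v$, for any cut-off function $\zeta$ in the chart. Summing over a partition of unity, we get $\|v\|_{L^4}\lesssim\|\eta\|$.
\end{proof}

\section{A CR peak function} \label{sect:peak}

\begin{lem}\label{lem:peak}
There is a function $\psi\in C^\infty(\hM)$ with $\dbarb\psi=0$, such that $\re\psi>0$ and $|\psi|\simeq\hrho^2$ on $M$.
\end{lem}

\begin{proof}
Regard $\hM$ as a submanifold of $\mathbb{C}^K$. Projection onto the complex span of $T_p\hM$ identifies a neighborhood of $p$ with a strongly pseudoconvex hypersurface in $\mathbb{C}^2$. By Narasimhan's lemma \cite[Chapter 3]{Krantz}, this hypersurface is strongly convex in suitable local holomorphic coordinates $(w_1,w_2)$ centered at $p$. We may assume that it is tangent to $\{\re w_2=0\}$ at $p$ and lies in $\{\re w_2\ge0\}$. The restriction $q$ of $w_2$ is then a smooth CR function near $p$, with $\re q\simeq|z|^2+t^2$. Its differential at $p$ is non-zero and annihilates the contact plane, which is $\{dt=0\}$ by \eqref{eq:Z}. Thus $\im q=ct+O(|z|^2+t^2)$ with $c\ne0$, and so $|q|\simeq|z|^2+|t|\simeq\hrho^2$.

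Let $\chi\ge0$ be a smooth function which equals 1 near $p$ and is supported where the above holds. The smooth form $q^{-1}\dbarb\chi$ is the uniform limit of $\dbarb\big(\chi/(q+\varepsilon)\big)$ as $\varepsilon\to0^+$, so it lies in $\Ran\dbarb$ by (A). Lemma~\ref{lem:global} provides $e\in C^\infty(\hM)$ with $\dbarb e=-q^{-1}\dbarb\chi$. After adding a constant, we may assume $\re e\ge1$. Then $\chi/q+e$ is a CR function on $M$ with real part at least 1. Let $\psi$ be its reciprocal. Near $p$ we have $\psi=q/(1+eq)$, so $\psi$ extends smoothly across $p$ and has the stated properties.
\end{proof}

It follows that $\psi^s\in\E{2s}$ for all real $s$. Note also that multiplication by $\psi$ commutes with $\dbarb$, and hence multiplication by $\psibar$ commutes with $\hvt$.

\section{Reduction to a weighted equation on $\hM$} \label{sect:red}

Theorem~\ref{thm:main} follows from two applications of the next proposition, one for each choice of $D$.

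\begin{prop}\label{prop:main}
Let $0<\delta<1$, and let $h\in\E{0}$ be a real function with $\inf h>0$. Let $\alpha$ be a section with $\hrho^N\alpha\in L^2$ for some positive integer $N$. Suppose that the distribution $F:=D^*\alpha$ on $M$ belongs to $\E{-3+\delta}$. Then there exists $\eta\in\E{-2+\delta}\cap\Ran D$ such that
\[
D^*(h\eta)=F\quad\text{on $M$}.
\]
\end{prop}

We postpone the proof to the next section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First take
\[
D=\dbarb,\qquad h=|\psi|^2G^2,\qquad\alpha=\psibar\,G^2\,\dbarb\tb.
\]
Then $h\in\E{0}$ and $h\simeq1$, while $\alpha$ is bounded by a power of $\hrho$. By \eqref{eq:box}, we have $\hvt\alpha=\psibar G^4f\in\E{-3+\delta}$. Proposition~\ref{prop:main} gives a form $\eta=\dbarb v\in\E{-2+\delta}$, with $v\in L^2$, such that $\hvt(h\eta)=\psibar G^4f$. Dividing by $\psibar$, we obtain
\begin{equation}\label{eq:first}
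\hvt(G^2\psi\eta)=G^4f\quad\text{on $M$}.
\end{equation}
Next take
\[
D=\hvt,\qquad h=1,\qquad\alpha=\psi^{-1/2}v.
\]
Then $\hrho\alpha\in L^2$, and $\dbarb\alpha=\psi^{-1/2}\eta\in\E{-3+\delta}$ on $M$. Proposition~\ref{prop:main} now gives a function $w\in\E{-2+\delta}$ with $\dbarb w=\psi^{-1/2}\eta$ on $M$. Set
\[
u=\psi^{3/2}w\in\E{1+\delta}.
\]
Then $\dbarb u=\psi\eta$, so $\boxb u=f$ by \eqref{eq:box} and \eqref{eq:first}.
\end{proof}

\section{Solution of the weighted equation} \label{sect:sol}

It remains to prove Proposition~\ref{prop:main}. Put $\varphi=\psi$ if $D=\dbarb$, and $\varphi=\psibar$ if $D=\hvt$. If $\Phi$ is holomorphic near the closed right half plane, then $\Phi(\varphi)$ is smooth on $\hM$, multiplication by $\Phi(\varphi)$ commutes with $D$, and multiplication by $\overline{\Phi(\varphi)}$ commutes with $D^*$. Since $\re\varphi\ge0$, we also have
\begin{equation}\label{eq:size}
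|\varphi+r^2|\simeq|\varphi|+r^2\simeq(\hrho+r)^2,\qquad r>0.
\end{equation}
Let $V=L^4\cap\Dom D$. Because $\delta>0$, we have $F\in L^{4/3}$, so $(F,\phi)$ is defined for all $\phi\in V$.

\noindent\textbf{Step 1: orthogonality.} We claim that $(F,\phi)=0$ whenever $\phi\in V$ and $D\phi=0$. For $\varepsilon>0$, let
\[
n_\varepsilon=\Big(\frac{\overline\varphi}{\overline\varphi+\varepsilon}\Big)^N.
\]
Then $|n_\varepsilon|\le1$, and $n_\varepsilon\to1$ pointwise on $M$ as $\varepsilon\to0$. Also $|n_\varepsilon|\lesssim_\varepsilon\hrho^{2N}$, so both $n_\varepsilon\alpha$ and $n_\varepsilon F$ are in $L^2$. On $M$ they satisfy
\[
D^*(n_\varepsilon\alpha)=n_\varepsilon F.
\]
This equation holds across $p$ too. Indeed, choose cut-off functions $0\le\chi_r\le1$ which are supported in $B_{2r}$, equal 1 on $B_r$, and satisfy $|\hnabla_b\chi_r|\lesssim r^{-1}$. Then $\|\hnabla_b\chi_r\|_{L^2}\lesssim r$. So any smooth section $g$ on $\hM$ is the limit, in the graph norm of $D$, of the test sections $(1-\chi_r)g$ supported in $M$. Thus $n_\varepsilon F\in\Ran D^*$, and therefore $(n_\varepsilon F,\phi)=0$. The claim follows by dominated convergence.

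\noindent\textbf{Step 2: existence.} By Step 1 and Lemma~\ref{lem:global}, the map $D\phi\mapsto(F,\phi)$, $\phi\in V$, is a well defined bounded antilinear functional on $\Ran D$. By (A), $\Ran D$ is a Hilbert space with the inner product $(h\,\cdot,\cdot)$. Hence there is a unique $\eta\in\Ran D$ such that
\begin{equation}\label{eq:weak}
(h\eta,D\phi)=(F,\phi)\quad\text{for all $\phi\in V$}.
\end{equation}
In particular, $D^*(h\eta)=F$ on $M$. In any chart of $M$ this reads
\begin{equation}\label{eq:chart}
(L^*+b)\eta=F/h,
\end{equation}
where $L=D$, and $b$ is the sum of a horizontal derivative of $\log h$ and a function that is smooth up to $p$. Since $\eta\in\Ran D$, Lemma~\ref{lem:local} shows that $\eta$ is smooth on $M$.

\noindent\textbf{Step 3: decay in $L^2$.} Fix $\sigma$ with $\delta<\sigma<1$. For $0<r<1$, consider the multiplier
\[
m=(\varphi+r^2)^{-\sigma/2}.
\]
Both $m$ and $m^{-1}$ are smooth on $\hM$ and commute with $D$. By \eqref{eq:size}, we have $|m|\simeq(\hrho+r)^{-\sigma}$. The key point is that $|\arg m^2|\le\pi\sigma/2$, so that
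\begin{equation}\label{eq:sector}
\re m^2\ge\cos(\pi\sigma/2)\,|m|^2,\qquad\cos(\pi\sigma/2)>0.
\end{equation}
Since $m\eta\in\Ran D$, Lemma~\ref{lem:global} provides $g\in V$ with
\[
Dg=m\eta,\qquad\|g\|_{L^4}\lesssim\|m\eta\|_{L^2}.
\]
Here and below the constants are independent of $r$. Take $\phi=mg$ in \eqref{eq:weak}. Then $D\phi=m^2\eta$, and \eqref{eq:sector} gives
\[
\|m\eta\|_{L^2}^2\lesssim\re\,(h\eta,m^2\eta)=\re\,(F,mg)\lesssim\|mF\|_{L^{4/3}}\|m\eta\|_{L^2}.
\]
As $0<\delta<\sigma$, we have
\[
\|mF\|_{L^{4/3}}^{4/3}\lesssim\int_0^\infty\big(s^{-3+\delta}(s+r)^{-\sigma}\big)^{4/3}s^3\,ds=Cr^{4(\delta-\sigma)/3}.
\]
Consequently $\|m\eta\|_{L^2}+\|g\|_{L^4}\lesssim r^{\delta-\sigma}$. Now put $v_r=m^{-1}g$. On $B_{2r}$ we have $|m|^{-1}\lesssim r^\sigma$, and $\|\cdot\|_{L^2(B_{2r})}\lesssim r\|\cdot\|_{L^4(B_{2r})}$ by H\"older's inequality. We conclude that
\begin{equation}\label{eq:decay}
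Dv_r=\eta,\qquad\|\eta\|_{L^2(B_{2r})}\lesssim r^\delta,\qquad\|v_r\|_{L^2(B_{2r})}\lesssim r^{1+\delta}.
\end{equation}

\noindent\textbf{Step 4: pointwise decay.} We work in the coordinates $(z,t)$, where the coefficient $b$ in \eqref{eq:chart} belongs to $\E{-1}$. For small $r$, define on $\Omega_0$
\[
v^{(r)}=r^{1-\delta}v_r\circ\lambda_r,\qquad\eta^{(r)}=r^{2-\delta}\eta\circ\lambda_r,\qquad F^{(r)}=r^{3-\delta}(F/h)\circ\lambda_r,\qquad b^{(r)}=r\,b\circ\lambda_r,
\]
and define $L_r$ by $L_r(g\circ\lambda_r)=r(Lg)\circ\lambda_r$. The Jacobian of $\lambda_r$ is the constant $r^4$, so $L_r^*$ is related to $L^*$ in the same way. Hence
\[
L_rv^{(r)}=\eta^{(r)},\qquad(L_r^*+b^{(r)})\eta^{(r)}=F^{(r)}\qquad\text{on $\Omega_0$}.
\]
By \eqref{eq:decay}, $v^{(r)}$ and $\eta^{(r)}$ are bounded in $L^2(\Omega_0)$. By \eqref{eq:scale}, $F^{(r)}$ and $b^{(r)}$ are bounded in every $C^j(\overline{\Omega_0})$. By \eqref{eq:Z}, $L_r$ converges in $C^\infty$, as $r\to0$, to the nondegenerate operator $\overline{Z}_0$ (if $D=\dbarb$) or $-Z_0$ (if $D=\hvt$). Lemma~\ref{lem:local} therefore applies with constants independent of $r$, and shows that $\zeta\eta^{(r)}$ is bounded in every $H^k$, for each $\zeta\in C_c^\infty(\Omega_0)$. Choose $\zeta=1$ near $\{|z|^4+t^2=1\}$. The Sobolev embedding theorem and the criterion \eqref{eq:scale} then give $\eta\in\E{-2+\delta}$. This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}. \qed

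\noindent\textbf{Remark.} The section $\eta$ is determined by \eqref{eq:weak}, in which $\delta$ does not appear. So the solution $u$ constructed above does not depend on $\delta$. If $f\in\E{3+\delta}$ for all $0<\delta<1$, the same $u$ lies in $\E{1+\delta}$ for all such $\delta$, which is the form of the result stated in \cite[Theorem 1.1]{HY15}.

\end{document}
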